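\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Po}{\mathcal{P}}

\title{Complex projection bodies without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every translation invariant Minkowski valuation on the polytopes of $\C^m$, $m\geq3$, which is contravariant under $\SL(m,\C)$ is shown to agree, up to translations of its values, with a complex projection body operator. No regularity is assumed. The translations vanish if the values contain the origin or if the valuation is upper semicontinuous. For $m=2$, a discontinuous example is constructed.
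\end{abstract}

\thanks{{\it MSC classification}: 52B45, 52A39, 52B11}

\maketitle

\section{Introduction}

For a real vector space $V$ of finite dimension $n$, we write $\K(V)$ for the set of non-empty compact convex subsets of $V$ and $\Po(V)$ for the subset of polytopes. A map $Z$ from one of these families to an abelian semigroup is a {\it valuation} if
\[
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\]
whenever $K$, $L$ and $K\cup L$ belong to the family. One speaks of a {\it Minkowski valuation} if the values are convex bodies under Minkowski addition. A map with values in $\K(V^*)$ is {\it contravariant} under a group of linear maps if $Z(gK)=g^{-*}ZK$ for all $g$ in the group.

By the work of Ludwig \cite{ludwig02,ludwig05}, the only translation invariant and $\SL(V)$-contravariant Minkowski valuations on $\Po(V)$ are the multiples of the projection body operator; see also \cite{haberl12}. Continuity is needed only to pass from polytopes to general convex bodies.

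Now let $W$ be a complex vector space of complex dimension $m$. To each convex body $C\subset\C$, Abardia and Bernig \cite{ab} attached the {\it complex projection body} operator $\Pi_C$, defined by the mixed volume
\[
h(\Pi_CK,w)=V(K[2m-1],C\cdot w),\quad w\in W.
\]
They proved that for $m\geq3$ these are exactly the {\it continuous}, translation invariant and $\SL(W,\C)$-contravariant Minkowski valuations on $\K(W)$. Abardia then treated the covariant case \cite{abardia12} and the case $m=2$ \cite{abardia15}, and Abardia-Ev\'equoz, B\"or\"oczky, Domokos and Kert\'esz \cite{abdk} classified tensor valuations.

All of these theorems assume continuity on the whole of $\K(W)$. The authors of \cite{abdk} consider even upper semicontinuous valuations to be out of reach of their tools. They also point out an obstacle to adapting the real arguments: $\SL(m,\C)$ is not transitive on the simplices of a given volume. For the rotation group, Knoerr \cite{knoerr} recently proved Hadwiger's theorem for measurable valuations on polytopes.

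In this paper we remove continuity from the theorem of Abardia and Bernig. Let $\overline\K(W^*)$ be the semigroup of translation classes of convex bodies in $W^*$.

\begin{MainTheorem}\label{thm_classes}
Let $\dim_\C W=m\geq3$. A map $Z:\Po(W)\to\overline\K(W^*)$ is a translation invariant and $\SL(W,\C)$-contravariant valuation if and only if there is a convex body $C\subset\C$ such that $ZP$ is the class of $\Pi_CP$ for every $P$. The body $C$ is determined up to a translation.
\end{MainTheorem}

The second theorem concerns the position of the values. Throughout, a valuation $\varphi$ on polytopes is said to be {\it of degree $k$} if $\varphi(sP)=s^k\varphi(P)$ for all rational $s>0$.

\begin{MainTheorem}\label{thm_position}
Let $\dim_\C W=m\geq3$ and let $Z:\Po(W)\to\K(W^*)$ be a translation invariant and $\SL(W,\C)$-contravariant Minkowski valuation. Then
\[
ZP=\Pi_CP+t_1(P)+t_{m-1}(P),
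\]
where $C\subset\C$ is a convex body and $t_k:\Po(W)\to W^*$ is a valuation of degree $k$. The following are equivalent.
\begin{enumerate}[i)]
\item $Z=\Pi_C$.
\item $0\in ZP$ for every $P$.
\item $Z(2P)=2^{2m-1}ZP$ for every $P$.
\item For every $w$, the function $P\mapsto h(ZP,w)$ is upper semicontinuous on $\Po(W)$.
\end{enumerate}
\end{MainTheorem}

Thus, for maps whose values contain the origin, the three algebraic properties alone characterize the operators $\Pi_C$. The theorem of \cite{ab} follows from iv) and the density of polytopes.

We have not been able to decide whether $t_1$ and $t_{m-1}$ vanish in all cases. For $m=2$, continuity cannot be dispensed with even if the values are centered at the origin; see Proposition \ref{prop_m2}.

The proof in \cite{ab} uses Klain's injectivity theorem and Alesker's smoothness theorem, both of which require continuity. Our substitute is the following statement about real vector spaces.

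\begin{MainTheorem}\label{thm_segments}
Let $\varphi:\Po(V)\to\R$ be a translation invariant valuation of degree $k\geq2$. If $\varphi(P+S)=\varphi(P)$ for all polytopes $P$ and all segments $S$, then $\varphi=0$.
\end{MainTheorem}

\section{Background and conventions}

We fix a scalar product on $V$; on $W$ we take the real part of a Hermitian one. The orthogonal projection of $P$ to a subspace $U$ is written $P|U$. Our general reference is \cite{schneider}.

\subsection{Weighted cones}

A {\it $p$-chain} in $V$ is a finite real linear combination of $p$-dimensional polyhedral cones. Two combinations are identified if, on each $p$-dimensional subspace, the corresponding combinations of indicator functions agree almost everywhere.

The boundary of a cone is the sum of its facets, each weighted by its inner unit normal vector within the span of the cone. This is compatible with subdivisions, so it extends linearly to chains. A chain with boundary zero is a {\it cycle}, also known as a balanced fan.

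For $\xi\in V$, let $[\xi]$ be the ray through $\xi$ with weight $|\xi|$, and let $[0]=0$. Every $1$-chain has the form $\sum\pm[\xi_j]$, and it is a cycle exactly when $\sum\pm\xi_j=0$. Hence the group of $1$-cycles is generated by the elements
\[
\tau(\xi,\eta):=[\xi]+[\eta]-[\xi+\eta].
\]
They satisfy
\begin{equation}\label{eq_cocycle}
\tau(\xi,\eta)+\tau(\xi+\eta,\zeta)=\tau(\eta,\zeta)+\tau(\xi,\eta+\zeta).
\end{equation}

The {\it join} of $1$-chains is the multilinear operation given by
\[
[\xi_1]*\dots*[\xi_p]:=|\xi_1\wedge\dots\wedge\xi_p|\,\pos(\xi_1,\dots,\xi_p),
\]
where $\pos$ is the positive hull. In tropical geometry it is called the stable Minkowski sum \cite{fink}. The boundary of this chain is the sum over $j$ of the join of the $[\xi_l]$ with $l\neq j$, multiplied by the component of $\xi_j$ orthogonal to these $\xi_l$. The $j$-th term is linear in $\xi_j$. Therefore a join of $1$-cycles is a cycle.

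\subsection{The chains of a polytope}

For $P\in\Po(V)$, let $c_k(P)$ be the $(n-k)$-chain formed by the normal cones of the $k$-faces of $P$, weighted by the volumes of these faces. Its weight at a generic point $u$ of an $(n-k)$-dimensional subspace $E$ is the $k$-volume of the face of $P$ in direction $u$. We write $c_k^U$ when the ambient space is a subspace $U$.

Adding a segment $[0,v]$ to $P$ changes this weight only if $E\subset v^\perp$. In that case the weight grows by $|v|$ times the $(k-1)$-volume of the projection of the face to $v^\perp$. Thus
\begin{equation}\label{eq_segment}
c_k(P+[0,v])-c_k(P)=|v|\,c^{v^\perp}_{k-1}(P|v^\perp).
\end{equation}

We need two classical facts. First, let $h$ be a continuous function on $U$ which is linear on the cones of a fan. Its {\it corner locus} $c(h)$ consists of the walls of the fan, weighted by the jumps of the normal derivative of $h$. Such an $h$ is a difference $h_P-h_Q$ of support functions of polytopes, and $c(h)=c_1^U(P)-c_1^U(Q)$. Every cycle of codimension one in $U$ is a corner locus, since the cycle condition says that the prescribed jumps of the gradient add up to zero around each cone of codimension two.

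Second, by Minkowski's existence theorem, a $1$-cycle with positive weights whose rays span $V$ equals $c_{n-1}(P)$ for some $P$. Every $1$-cycle is a difference of two such cycles.

\subsection{Translation invariant valuations}

Valuations on $\Po(V)$ with values in a vector space satisfy the inclusion-exclusion principle \cite[Theorem 6.2.3]{schneider}.

\begin{Theorem}[McMullen \cite{mcmullen77,mcmullen89}]\label{thm_mcmullen}
Let $\varphi$ be a translation invariant valuation on $\Po(V)$ with values in a real vector space $A$.
\begin{enumerate}[a)]
\item There is a unique decomposition $\varphi=\sum_{k=0}^n\varphi_k$ into translation invariant valuations of degree $k$. The component $\varphi_0$ is constant, and $\varphi_k(P)$ is a fixed linear combination of the values $\varphi(jP)$, $0\leq j\leq n$.
\item If $\varphi$ has degree $k\geq1$, then $\varphi=\Lambda\circ c_k$ for some additive map $\Lambda$ from the $(n-k)$-chains to $A$.
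\end{enumerate}
\end{Theorem}

Part b) restates the separation theorem of \cite{mcmullen89}, by which $c_k$ is injective on the $k$-th graded piece of the polytope algebra. This defines $\Lambda$ on a subgroup of the chains, and it extends because $A$ is divisible. Note that $\Lambda$ is $\mathbb{Q}$-linear but need not be $\R$-linear.

\begin{Theorem}[Hadwiger \cite{hadwiger}]\label{thm_hadwiger}
A nonnegative translation invariant valuation on $\Po(V)$ which vanishes on polytopes of dimension less than $n$ is a multiple of the volume.
\end{Theorem}

For a translation invariant valuation $\varphi$ of degree $k\geq1$ and $v\neq0$, put
\[
\varphi^v(P):=\varphi(P+[0,v])-\varphi(P).
\]
This is again a translation invariant valuation. By \eqref{eq_segment} it depends only on $P|v^\perp$, and
\begin{equation}\label{eq_scaling}
\varphi^{av}(bP)=ab^{k-1}\varphi^v(P)\quad\text{for rational }a,b>0.
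\end{equation}

\section{Real-valued valuations on polytopes}

\begin{proof}[Proof of Theorem \ref{thm_segments}]
Write $\varphi=\Lambda\circ c_k$ and $p:=n-k$. If $p=0$, then $\varphi$ is a function of the volume which vanishes on boxes, so $\varphi=0$. Let $p\geq1$.

Let $U$ be a subspace of dimension $p+1$. Applying \eqref{eq_segment} successively to an orthonormal basis of $U^\perp$, which has $k-1\geq1$ elements, we get $\Lambda(c_1^U(P))=0$ for all $P\in\Po(U)$. Hence $\Lambda$ vanishes on every $p$-cycle contained in a subspace of dimension $p+1$.

Set $b(\xi_1,\dots,\xi_p):=\Lambda([\xi_1]*\dots*[\xi_p])$, and let $\Delta_{j,v}$ be the difference operator with step $v$ in the $j$-th variable. The join of the $1$-cycles $[\xi_j]-2[\xi_j+v]+[\xi_j+2v]$ lies in $\spa(v,\xi_1,\dots,\xi_p)$. Therefore
\begin{equation}\label{eq_diagonal}
\Delta_{1,v}^2\cdots\Delta_{p,v}^2\,b=0\quad\forall v\in V.
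\end{equation}

\textsc{Step 1:} There is an integer $r$ such that
\begin{equation}\label{eq_independent}
\Delta_{1,v_1}^r\cdots\Delta_{p,v_p}^r\,b=0\quad\forall v_1,\dots,v_p\in V.
\end{equation}

Consider complex Laurent polynomials in variables $x_{jl}$, $1\leq j,l\leq p$. For $a\in\mathbb{Z}^p$ write $x_j^a:=\prod_lx_{jl}^{a_l}$, and let $J$ be the ideal generated by all products $\prod_j(x_j^a-1)^2$.

A zero of $J$ is a $p$-tuple of characters of $\mathbb{Z}^p$ whose kernels cover $\mathbb{Z}^p$. By Neumann's lemma \cite{neumann}, if a group is the union of $p$ subgroups, one of them has index at most $p$. So one of the characters has order dividing $p!$, and $f:=\prod_j(x_{jj}^{p!}-1)$ vanishes at every zero of $J$. By the Nullstellensatz, $f^r\in J$ for some $r$ depending only on $p$.

Let $x_{jl}$ act on functions on $V^p$ by shifting the $j$-th variable by $v_l/p!$. Then $J$ annihilates $b$ by \eqref{eq_diagonal}, and $f^rb=0$ is \eqref{eq_independent}.

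\textsc{Step 2:} $\Lambda$ vanishes on all joins of $1$-cycles.

Suppose that $g:V\to\R$ satisfies $g(2\xi)=2g(\xi)$ and $\Delta_v^rg=0$ for all $\xi,v$. Then $(j,l)\mapsto g(j\xi+l\eta)$ is a polynomial on $\mathbb{Z}^2$ which is homogeneous of degree one. Hence $g$ is additive.

The function $b$ is homogeneous in this sense in each variable. In \eqref{eq_independent} we may therefore replace, one variable after another, the $r$-th difference by the operation $g\mapsto g(\xi_j)+g(\eta_j)-g(\xi_j+\eta_j)$. This gives
\[
\Lambda\bigl(\tau(\xi_1,\eta_1)*\dots*\tau(\xi_p,\eta_p)\bigr)=0,
\]
and the $\tau(\xi,\eta)$ generate the $1$-cycles.

\textsc{Step 3:} $\varphi$ vanishes on simplices.

Let $T$ be an $n$-simplex with barycentric coordinates $\lambda_j(x)=h_j-\langle\xi_j,x\rangle$, $0\leq j\leq n$. Then $\alpha:=\sum[\xi_j]$ is a $1$-cycle. For a set $I$ of $p$ indices, the face $F_I$ on which $\lambda_j=0$ for $j\in I$ has normal cone $\pos(\xi_j:j\in I)$. The fibers of $(\lambda_j)_{j\in I}$ in $T$ are copies of $F_I$ scaled by $1-\sum_I\lambda_j$, so
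\[
\vol_k(F_I)=\frac{n!}{k!}\vol(T)\,\Bigl|\bigwedge_{j\in I}\xi_j\Bigr|.
\]
Hence $c_k(T)=(\gamma\alpha)*\alpha*\dots*\alpha$ for some $\gamma>0$, and $\varphi(T)=0$ by Step 2.

A simplex of dimension $d<n$ is the intersection of two $(d+1)$-simplices whose union is a simplex. Thus $\varphi$ vanishes on all simplices and, by inclusion-exclusion, on all polytopes.
\end{proof}

We turn to the complex space $W$. Given $v\neq0$, let $H_v:=(\C v)^\perp$ and let $\pi_v$ be the orthogonal projection onto $H_v$. The {\it shears along $v$} are the maps $x\mapsto x+\lambda(x)v$, where $\lambda$ is complex linear and $\lambda(v)=0$. For $s>0$, let $g_s$ be multiplication by $s^{m-1}$ on $\C v$ and by $s^{-1}$ on $H_v$. The shears and the $g_s$ belong to $\SL(W,\C)$.

\begin{Lemma}\label{lemma_shear}
Let $\varphi:\Po(W)\to\R$ be a translation invariant valuation of degree $k\geq1$, and let $v\neq0$. Assume that $\varphi^v$ is invariant under the shears along $v$, and that for some integer $r$ we have $\varphi(g_sP)=s^{-r}\varphi(P)$ for all $P$ and all rational $s>0$. If $k\neq2m+r$, then $\varphi^v(P)=\varphi^v(\pi_vP)$ for all $P$. If also $k\neq m+r$, then $\varphi^v=0$.
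\end{Lemma}

\begin{proof}
Put $\rho(P):=\varphi^v(P)-\varphi^v(\pi_vP)$. Let $d_\sigma$ be multiplication by $\sigma$ on $\C v$ and the identity on $H_v$. We claim that $\rho(d_\sigma P)=\sigma\rho(P)$ for rational $\sigma>0$.

We may assume that $P\subset v^\perp$. Write the points of $v^\perp$ as $x+y\,iv$ with $x\in H_v$ and $y\in\R$. Modulo $\R v$, a shear acts by $y\mapsto y+\im\lambda(x)$. So $\varphi^v$ is unchanged when any real affine function of $x$ is added to $y$.

After subdividing $\pi_vP$ and using inclusion-exclusion, we may assume that $P=\{x\in Q,\ f_1(x)\leq y\leq f_2(x)\}$ with a polytope $Q$ and affine functions $f_1\leq f_2$ on $Q$. For fixed $Q$, the number $\rho(P)$ depends only on $f_2-f_1$. Call it $\psi(f_2-f_1)$; then $\psi(0)=0$. Cutting $\{0\leq y\leq f+f'\}$ along the graph of $f$ gives $\psi(f+f')=\psi(f)+\psi(f')$. The claim follows.

Since $g_s=s^{-1}d_{s^m}$, equation \eqref{eq_scaling} now yields
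\[
\varphi^v(P)=s^r\varphi^{g_sv}(g_sP)=s^{m+r-k}\varphi^v(\pi_vP)+s^{2m+r-k}\rho(P).
\]
The left hand side is independent of $s$, which proves the lemma.
\end{proof}

The next lemma takes the place of the smoothness argument in \cite{ab}.

\begin{Lemma}\label{lemma_plane}
Let $\dim_\C W=2$ and let $\varphi:\Po(W)\to\R$ be a translation invariant valuation of degree $2$. If $\varphi^v(P)=\varphi^v(\pi_vP)$ for all $P$ and all $v\neq0$, then $\varphi=0$.
\end{Lemma}

\begin{proof}
Write $\varphi=\Lambda\circ c_2$. Call a $2$-cycle {\it one-sided} if it is supported in $z^{-1}([0,\infty))$ for some complex linear functional $z\neq0$.

\textsc{Step 1:} $\Lambda$ vanishes on one-sided cycles.

Write $z^{-1}(\R)=v^\perp$ with $|v|=1$, so that $\ker z=H_v$. The cycle is the corner locus of some $h=h_P-h_Q$ on $v^\perp$, and by \eqref{eq_segment} its value under $\Lambda$ is $\varphi^v(P)-\varphi^v(Q)$. The function $h$ is linear on the open half-space $z<0$ of $v^\perp$, hence on its boundary $H_v$. So $\pi_vP$ is a translate of $\pi_vQ$, and the value is zero.

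\medskip
Now fix a unit vector $v$ and choose complex coordinates with $H_v=\C\times\{0\}$, which we identify with $\C$. Let $a,b\in H_v\setminus\{0\}$ enclose an angle less than $\pi/2$, and put
\[
\beta:=\tau(a,b),\qquad\kappa(x):=\Lambda([x]*\beta),\qquad\kappa_0(p):=\kappa((0,p)).
\]
For $x\in W$ and $y\in H_v$, the cycle $\tau(x,y)*\beta$ is one-sided, so $\kappa(x+y)=\kappa(x)+\kappa(y)$. Thus $\kappa((x_1,x_2))$ is the sum of $\kappa_0(x_2)$ and an additive function of $x_1$.

\textsc{Step 2:} If $p,q\in\C\setminus\{0\}$ and $0<|\arg(p/q)|<\pi/2$, then
\begin{equation}\label{eq_jensen}
\kappa_0(p)-2\kappa_0(p+q)+\kappa_0(p+2q)=0.
\end{equation}

Assume that $p/q$ lies in the first quadrant; otherwise reflect all quadrants below in the real axis. Choose $y\in\C$ such that $a/y$ and $b/y$ lie in the open first quadrant. For large $R>0$ put $x:=(Ry,p)$, $w:=(0,q)$ and
\[
\alpha:=[x]-[x+w]-[x+w+b]+[x+2w+b].
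\]
The left hand side of \eqref{eq_jensen} equals $\Lambda(\alpha*\beta)$. We have
\begin{align*}
\alpha&=\tau(x,w)-\tau(x+w+b,w)=\tau(x,w+b)-\tau(x+w,w+b),\\
\beta&=\tau(b,w)-\tau(a+b,w)+\tau(a,w+b).
\end{align*}
Hence $\alpha*\beta$ is a signed sum of six cycles $\tau(x',w')*\tau(c,w')$, where
\[
c\in\{a,b,a+b\},\quad w'=(O(1),q),\quad x'=(Ry+O(1),p'),\quad p'\in\{p,p+q\}
\]
as $R\to\infty$. Each is supported in $\pos(c,w',x')$, and we show that each is one-sided.

Up to a factor, the only complex linear relation between these three vectors is
\[
\det(w',x')\,c+\det(x',c)\,w'+\det(c,w')\,x'=0.
\]
After division by $cq$, its coefficients are $-Ry/c+O(1)$, $-p'/q$ and $1$. Since $-p'/q$ lies in the open third quadrant, the open cone spanned by $1$ and $-p'/q$ contains the open fourth quadrant, and in particular $y/c$. For large $R$ there are therefore $s_1,s_2,s_3>0$ with
\[
s_1\det(w',x')+s_2\det(x',c)+s_3\det(c,w')=0.
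\]
This means that some complex linear functional takes the values $s_1,s_2,s_3$ at $c,w',x'$. So the six cycles are one-sided, and \eqref{eq_jensen} follows from Step 1.

\textsc{Step 3:} $\varphi^v=0$.

The function $\kappa_0$ is additive on each ray. Applying \eqref{eq_jensen} to the pair $(2q,p)$ gives $\kappa_0(p+2q)=\kappa_0(q)+\kappa_0(p+q)$. Together with \eqref{eq_jensen}, this shows that $\kappa_0(p+q)=\kappa_0(p)+\kappa_0(q)$ whenever $p$ and $q$ enclose an angle less than $\pi/2$.

A function on $\C$ which has this property and vanishes at $0$ is additive. Indeed, its restriction to any open right-angled sector extends uniquely to an additive function on $\C$, and overlapping sectors give the same extension.

So $\kappa$ is additive, that is, $\Lambda(\alpha*\tau(a,b))=0$ for every $1$-cycle $\alpha$ in $W$. Applying the same remark to the function $c\mapsto\Lambda(\alpha*[c])$ on $H_v$, we obtain $\Lambda(\alpha*\beta)=0$ for every $1$-cycle $\beta$ in $H_v$. For $P\in\Po(H_v)$ this gives
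\[
\varphi^v(P)=\Lambda\bigl(c_1^{v^\perp}(P)\bigr)=\Lambda\bigl(([iv]+[-iv])*c_1^{H_v}(P)\bigr)=0.
\]
The same computation applies to any positive multiple of $v$, since the factor $|v|$ in \eqref{eq_segment} is absorbed by $[iv]+[-iv]$. By the hypothesis, $\varphi^v=0$ for every $v\neq0$, and Theorem \ref{thm_segments} finishes the proof.
\end{proof}

\begin{Proposition}\label{prop_invariant}
Let $\dim_\C W=m\geq2$ and $2\leq k\leq2m-1$. Every translation invariant and $\SL(W,\C)$-invariant valuation $\varphi:\Po(W)\to\R$ of degree $k$ is zero.
\end{Proposition}

\begin{proof}
By Lemma \ref{lemma_shear} with $r=0$, we have $\varphi^v(P)=\varphi^v(\pi_vP)$ for all $v$, and $\varphi^v=0$ if $k\neq m$. So the case $k\neq m$ follows from Theorem \ref{thm_segments}, and the case $k=m=2$ from Lemma \ref{lemma_plane}. If $k=m\geq3$, the restriction of $\varphi^v$ to $H_v$ is $\SL(H_v,\C)$-invariant of degree $m-1$. It vanishes by induction on $m$, and Theorem \ref{thm_segments} applies again.
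\end{proof}

\section{Characterization up to translations}

From now on we view the elements of $W^*$ as complex linear functionals, with $\langle\xi,w\rangle=\re\xi(w)$. We regard $c_{2m-1}(P)$ as a $1$-cycle in $W^*$. Then $c_{2m-1}(gP)=g^{-*}c_{2m-1}(P)$ for $g\in\SL(W,\C)$. If $c_{2m-1}(P)=\sum_j[\xi_j]$, then
\begin{equation}\label{eq_pi}
h(\Pi_CP,w)=\frac1{2m}\sum_j\max_{c\in C}\re\bigl(c\,\xi_j(w)\bigr).
\end{equation}

Let $A$ be the space of differences of support functions on $W$ modulo real linear functions. Its elements are represented by $1$-homogeneous Lipschitz functions. The semigroup $\overline\K(W^*)$ is the cone $A_+\subset A$ given by the inequalities $f(w_1)+f(w_2)-f(w_1+w_2)\geq0$. Contravariance of $Z:\Po(W)\to A$ reads $Z(gP)=ZP\circ g^{-1}$.

In the next proof, the use of extreme degrees comes from \cite{schneider_schuster}, and the use of diagonal matrices from \cite{ab}.

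\begin{Lemma}\label{lemma_degree}
If $m\geq3$, every translation invariant and $\SL(W,\C)$-contravariant valuation $Z:\Po(W)\to A_+$ has degree $2m-1$.
\end{Lemma}

\begin{proof}
Suppose $Z\neq0$ and decompose $Z=\sum Z_k$. Let $k$ be the smallest or the largest index with $Z_k\neq0$. Letting rational $s$ tend to $0$ or to $\infty$ in $s^{-k}Z(sP)$ shows that $Z_k$ takes values in $A_+$. Hence
\[
\omega(P,w):=Z_kP(w)+Z_kP(-w)
\]
is a seminorm in $w$, which is zero only if $Z_kP=0$.

Let $E$ be a real subspace of minimal dimension such that $Z_k$ does not vanish on $\Po(E)$. By Theorem \ref{thm_hadwiger}, there is a seminorm $q\neq0$ on $W$ with
\[
\omega(P,w)=q(w)\vol_E(P),\quad P\in\Po(E).
\]
In particular $\dim E=k$.

Extend a complex basis of $E\cap iE$ by a real basis of a complement in $E$. These vectors are independent over $\C$, and we complete them to a complex basis $e_1,\dots,e_m$ of $W$. Then $E=\bigoplus_l(E\cap\C e_l)$. Let $d_l\in\{0,1,2\}$ be the dimension of the $l$-th summand.

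Since $q\neq0$, there are $j$ and $w\in\C e_j$ with $q(w)\neq0$. Let $ge_l=\lambda_le_l$ with $\lambda_l>0$ and $\prod\lambda_l=1$. From $\omega(gP,gw)=\omega(P,w)$ we get $\lambda_j\prod_l\lambda_l^{d_l}=1$. This forces $d_l=d_j+1$ for all $l\neq j$. So either $d_j=1$ and $k=2m-1$, or $d_j=0$ and $k=m-1$.

In the second case, let $H\supset E$ be the complex span of the $e_l$ with $l\neq j$. The restriction of $\omega(\cdot,w)$ to $H$ is non-zero, $\SL(H,\C)$-invariant and of degree $m-1=\dim_\C H\geq2$. This contradicts Proposition \ref{prop_invariant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_classes}]
The operators $\Pi_C$ have the stated properties by \cite{ab}. Conversely, let $Z$ be given. By Lemma \ref{lemma_degree} and Theorem \ref{thm_mcmullen}, $Z=\Lambda\circ c_{2m-1}$ with an additive map $\Lambda$ into $A$. Since the chains $c_{2m-1}(P)$ generate the $1$-cycles,
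\begin{equation}\label{eq_equivariance}
\Lambda(g^{-*}\alpha)=\Lambda(\alpha)\circ g^{-1}
\end{equation}
for every $1$-cycle $\alpha$ and every $g\in\SL(W,\C)$.

\textsc{Step 1:} There is a $1$-homogeneous Lipschitz function $\Psi:\C^2\to\R$ such that $\Lambda(\tau(\xi,\eta))$ is the class of $w\mapsto\Psi(\xi(w),\eta(w))$ whenever $\xi,\eta$ are independent over $\C$.

As $m\geq3$, the group $\SL(W,\C)$ is transitive on such pairs, so it suffices to consider one of them. Let $f$ represent $\Lambda(\tau(\xi,\eta))$, and let $u\in\ker\xi\cap\ker\eta$ and $c\in\C\setminus\{0\}$. The shear $gw=w+c\,\xi(w)u$ fixes $\xi$ and $\eta$. By \eqref{eq_equivariance}, $f\circ g-f$ is linear.

On the affine subspace $c\,\xi=1$, this function equals $f(w+u)-f(w)$. It is bounded there, hence equal to a constant $\gamma$. Thus $f(w+ju)=f(w)+j\gamma$ for $j\in\mathbb{N}$. Dividing by $j$ and letting $j\to\infty$ gives $\gamma=f(u)$.

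So $f(w+u)=f(w)+f(u)$ whenever $\xi(w)\neq0$, and by continuity for all $w$. After subtraction of a linear function, $f$ therefore factors through $(\xi,\eta)$.

\textsc{Step 2:} Up to a linear function, $\Psi(x,y)=G(x)+G(y)-G(x+y)$ with a $1$-homogeneous Lipschitz function $G:\C\to\R$.

Applying \eqref{eq_cocycle} to three independent functionals shows that
\[
D(x,y,z):=\Psi(x,y)+\Psi(x+y,z)-\Psi(y,z)-\Psi(x,y+z)
\]
is real linear. In particular $\Psi(x,0)=D(x,0,0)$ and $\Psi(0,z)=-D(0,0,z)$ are linear, and we may assume that both are zero. Then $D$ vanishes on the three complex coordinate axes, so $D=0$.

Since $\Psi$ is Lipschitz and $\Psi(0,\cdot)=0$, each function $\Psi(x,\cdot)$ is bounded. Let $G(x)$ be its average with respect to a fixed translation invariant mean on the abelian group $\C$. Then $G$ is Lipschitz, $G(0)=0$, and averaging $D=0$ over $z$ gives the required formula.

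For $s>0$, the homogeneity of $\Psi$ shows that $l_s(x):=s^{-1}G(sx)-G(x)$ is additive, hence real linear. It follows that $s^{-j}G(s^jx)-G(x)=j\,l_s(x)$. The left hand side is bounded in $j$, so $l_s=0$ and $G$ is $1$-homogeneous.

\textsc{Step 3:} $G$ is a support function, and $Z$ is given by \eqref{eq_pi}.

The $\tau(\xi,\eta)$ with $\xi,\eta$ independent over $\C$ generate all $1$-cycles: for a dependent pair, use \eqref{eq_cocycle} with $\zeta$ outside its complex span. By Steps 1 and 2, if $c_{2m-1}(P)=\sum_j[\xi_j]$, then $ZP$ is the class of $\sum_jG\circ\xi_j$.

Let $Q$ be a cube and let $\xi,\eta$ be independent over $\C$. For each $\varepsilon>0$, the cycle $[\xi]+[\eta]+[-\xi-\eta]+\varepsilon c_{2m-1}(Q)$ belongs to a polytope. Letting $\varepsilon\to0$, we see that
\[
(x,y)\mapsto G(x)+G(y)+G(-x-y)
\]
is subadditive. As in \cite{ab}, we apply this to the points $(x,y)$ and $(y,x)$ and obtain $G(x+y)\leq G(x)+G(y)$. Hence $G(z)=\frac1{2m}\max_{c\in C}\re(cz)$ for a convex body $C\subset\C$. By \eqref{eq_pi}, $ZP$ is the class of $\Pi_CP$.

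Finally, $Z$ determines the normalized function $\Psi$. This determines $G$ up to a linear function, and $C$ up to a translation.
\end{proof}

For $m=2$, the continuous valuations were classified in \cite{abardia15}. The following example shows that this list is incomplete on polytopes, even up to translations.

\begin{Proposition}\label{prop_m2}
If $\dim_\C W=2$, there is a translation invariant and $\SL(W,\C)$-contravariant Minkowski valuation $Z:\Po(W)\to\K(W^*)$ with origin-symmetric values which is not continuous.
\end{Proposition}

\begin{proof}
Fix a complex basis $e_1,e_2$. Let $P\in\Po(W)$ and $v\neq0$. For all but finitely many $\theta\in[0,2\pi]$, the face of $P$ on which $\re(e^{i\theta}\det(v,\cdot))$ is maximal is a translate of $M_\theta\cdot v$ with $M_\theta\in\Po(\C)$. Let $\lambda(P,v)$ be the integral over $\theta$ of the sum of the lengths of the faces of $M_\theta$ in the directions $i$ and $-i$.

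The number $\lambda(P,v)$ is nonnegative, translation invariant and Minkowski additive in $P$. It vanishes unless $v$ is parallel to an edge of $P$. Moreover, $\lambda(P,av)=|a|^{-1}\lambda(P,v)$ for real $a\neq0$, and $\lambda(gP,gv)=\lambda(P,v)$ for $g\in\SL(W,\C)$. Summing over all real lines, we define
\[
h(ZP,w):=\sum_{\R v}\lambda(P,v)\,|\det(v,w)|.
\]
Then $Z$ is translation invariant, contravariant and of degree $1$. It is Minkowski additive, hence a valuation.

Let $T:=\conv(0,e_1,ie_1)$ and $P:=\conv(T,e_2)$. For $u\in\C$ with $ue_1\in T$, put $w:=e_2-ue_1$. Let $a_s$ be the complex linear map with $a_se_1=e_1$ and $a_sw=s^2w$. Since $s^{-1}a_s\in\SL(W,\C)$, we have $h(Z(a_sP),w)=h(ZP,w)$, while $a_sP\to T$ as $s\to0$.

If $Z$ were continuous, we would get $h(ZP,w)=h(ZT,w)$. The right hand side does not depend on $u$. The left hand side is a sum of convex functions of $u$, one of which is $\lambda(P,e_2)|u|$. Here $\lambda(P,e_2)>0$, because $[0,e_2]$ is the fiber of $P$ over a vertex of the triangle $\det(e_2,P)$. So the left hand side is not constant on any open set, a contradiction.
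\end{proof}

\section{Point-valued valuations}

\begin{Proposition}\label{prop_points}
Let $m\geq3$ and let $t:\Po(W)\to W^*$ be a translation invariant and $\SL(W,\C)$-contravariant valuation of degree $k$. If $k\notin\{1,m-1\}$, or if $t$ is continuous on $\Po(W)$, then $t=0$.
\end{Proposition}

\begin{proof}
\noindent{\bf Case $k=0$ or $k=2m$.} The value $t(P)$ depends at most on the volume of $P$. It is therefore fixed by $\SL(W,\C)$, hence zero.

\noindent{\bf Case $k=2m-1$.} Write $t=\Lambda\circ c_{2m-1}$. On $1$-cycles, $\Lambda$ commutes with the action of $\SL(W,\C)$. Let $\xi,\eta$ be independent over $\C$. The functional $\Lambda(\tau(\xi,\eta))$ is fixed by the shears $w\mapsto w+\xi(w)u$ with $u\in\ker\xi\cap\ker\eta$, so it vanishes at all such $u$. Thus it equals $a\xi+b\eta$, where $a,b\in\C$ do not depend on the pair, by transitivity. For independent $\xi,\eta,\zeta$, equation \eqref{eq_cocycle} gives $a\xi=b\zeta$. Hence $a=b=0$ and $t=0$.

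\noindent{\bf Case $2\leq k\leq2m-2$, $k\neq m-1$.} Fix $v\neq0$ and put $\varphi:=\langle t,w\rangle$. For a shear $g$ along $v$ we have $\varphi^v(gP)=\langle t^v(P),g^{-1}w\rangle$.

If $w\in\C v$, then $g^{-1}w=w$, and Lemma \ref{lemma_shear} with $r=m-1$ gives $\varphi^v=0$. So $t^v(P)$ vanishes on $\C v$. If $w\in H_v$, then $g^{-1}w-w\in\C v$, so $\varphi^v$ is again invariant under the shears. Lemma \ref{lemma_shear} with $r=-1$ gives $\varphi^v=0$. Hence $t^v=0$ for all $v$, and $t=0$ by Theorem \ref{thm_segments}.

\noindent{\bf Case $k\in\{1,m-1\}$, $t$ continuous.} Fix $v\neq0$. For rational $s>0$,
\[
\langle t(P),v\rangle=s^{m-1-k}\langle t(sg_sP),v\rangle,
\]
and $sg_sP\to\pi_vP$ as $s\to0$. If $k=1$, the right hand side tends to zero. If $k=m-1$, it tends to $\langle t(\pi_vP),v\rangle$. This vanishes by Proposition \ref{prop_invariant}, because the restriction of $\langle t,v\rangle$ to $H_v$ is $\SL(H_v,\C)$-invariant.
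\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_position}]
By Theorem \ref{thm_classes}, $ZP=\Pi_CP+t(P)$ with $t(P)\in W^*$. Since
\[
\langle t(P),w\rangle=h(ZP,w)-h(\Pi_CP,w),
\]
the map $t$ is a translation invariant contravariant valuation, and so are its homogeneous components. By Proposition \ref{prop_points}, $t=t_1+t_{m-1}$.

Mixed volumes are nonnegative, homogeneous and continuous, so i) implies the other three statements.

If ii) holds, then $-s\,t_1(P)-s^{m-1}t_{m-1}(P)\in s^{2m-1}\Pi_CP$ for all rational $s>0$. Letting $s\to0$ gives $t_1=0$ and then $t_{m-1}=0$.

If iii) holds, then $t(2P)=2^{2m-1}t(P)$, and comparing homogeneous components gives $t=0$.

If iv) holds, then both $\langle t,w\rangle$ and $\langle t,-w\rangle$ are upper semicontinuous for every $w$. So $t$ is continuous, and by Theorem \ref{thm_mcmullen} so are $t_1$ and $t_{m-1}$. They vanish by Proposition \ref{prop_points}.
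\end{proof}

\end{document}
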